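# No hidden symmetries on Calabi–Yau manifolds and varieties of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Killing tensor, of any rank, on a compact Ricci-flat Kähler manifold is parallel. In particular, the only polynomial first integrals of the geodesic flow of a K3 surface or a quintic threefold are the polynomials in the energy. Killing tensors are in fact parallel for *every* Kähler metric on a simply connected Calabi–Yau manifold, a manifold of general type, or a simply connected non-rational surface. This extends Bochner's theorem on Killing fields to all ranks in the Kähler–Einstein case, and Kolokoltsov's theorem on surfaces of higher genus to all complex dimensions. We also treat negative quaternion-Kähler manifolds, and we remove the degree restrictions from Semmelmann's theorem on twistor forms for holonomy G₂ and Spin(7).

## 1. Introduction

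Manifolds are connected and have no boundary. Let $(M^N,g)$ be Riemannian.

- A *Killing tensor* is a symmetric tensor $K$ with $\nabla_{(a}K_{b\dots c)}=0$. Equivalently, $K(\dot\gamma,\dots,\dot\gamma)$ is constant along every geodesic. So Killing tensors are the first integrals of the geodesic flow that are homogeneous polynomials in the momenta.
- A *conformal Killing tensor* is a trace-free symmetric tensor for which the trace-free part of $\nabla_{(a}K_{b\dots c)}$ vanishes.
- A *twistor form* is a $p$-form $\psi$, with $0<p<N$, such that $\nabla_X\psi=\frac1{p+1}X\lrcorner\, d\psi-\frac1{N-p+1}X\wedge d^*\psi$. It is a *Killing form* if also $d^*\psi=0$.

For the last two notions we assume $N\ge3$.

### Previous results

Killing forms are studied largely because they produce Killing tensors of rank two. Semmelmann [S] proved that on compact manifolds with holonomy G₂ or Spin(7) they are parallel. He proved the same for twistor forms, except in degrees 3, 4 for G₂ and 3, 4, 5 for Spin(7). Twistor forms on Kähler manifolds are described in [MS1, NS]. On compact quaternion-Kähler manifolds, Killing forms are treated in [MS2] and twistor 2-forms in [DP].

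The underlying question is whether such geodesic flows have any non-trivial polynomial integrals. The main general non-existence results are the following.

- On a compact manifold with $\mathrm{Ric}\le0$, Killing tensors of rank one are parallel (Bochner [Bo]).
- On a compact manifold of non-positive *sectional* curvature, conformal Killing tensors and Killing tensors of all ranks are parallel (Dairbekov–Sharafutdinov [DS], Heil–Moroianu–Semmelmann [HMS]).
- No metric on a closed surface of genus at least two has a polynomial integral independent of the energy (Kolokoltsov [Ko]). In higher dimensions, the fundamental group can obstruct real-analytic complete integrability (Taimanov [Ta]).
- A generic metric has no non-trivial polynomial integral (Kruglikov–Matveev [KM]).

Beyond rank one, none of these applies to a simply connected Ricci-flat manifold. To my knowledge the question was open even for K3 surfaces.

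### New results

Let $M$ be Kähler or quaternion-Kähler, with structure group $G=U(n)$, or $G=Sp(1)Sp(n)$ with $n\ge2$. We use the same letter for a representation of $G$ and its associated bundle. Let $E,F$ be finite-dimensional complex representations and $\sigma:T^*_{\mathbb C}M\otimes E\to F$ an equivariant linear map. We call
$$\sigma(\nabla u)=0$$
a *natural equation of finite type* if $\sigma(\xi\otimes e)\neq0$ for all complex covectors $\xi\ne0$ and all $e\neq0$. The three equations above are examples (Lemma 1).

**Theorem A.** *Let $(M,g)$ be compact, and either Kähler–Einstein with $\mathrm{scal}\le0$ or quaternion-Kähler with $\mathrm{scal}<0$. Then every solution of every natural equation of finite type is parallel. In particular, Killing tensors and conformal Killing tensors of all ranks are parallel.*

The next theorem makes no curvature assumption on the metric.

**Theorem B.** *Let $X$ be a compact Kähler manifold of one of the following kinds:*

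*(a) $c_1(X)=0$ in $H^2(X,\mathbb R)$ and $\pi_1(X)$ is finite;*

*(b) $X$ is of general type;*

*(c) $X$ is a simply connected complex surface that is not rational;*

*(d) $X$ is the blow-up of an arbitrary compact Kähler manifold $Y$, with $\dim_{\mathbb C}Y\ge2$, at a sufficiently dense finite set.*

*Then for every Kähler metric on $X$, all Killing tensors and all conformal Killing tensors are parallel.*

In (d), "sufficiently dense" means $\varepsilon$-dense for a fixed background metric, where $\varepsilon>0$ depends only on $Y$ and that metric. In complex dimension one, (b) gives Kolokoltsov's theorem.

Liouville metrics on tori show that finiteness of $\pi_1$ is needed in (a). Every rational surface is diffeomorphic to a toric one, which has Kähler metrics with Killing fields. So (c) determines exactly which simply connected closed 4-manifolds carry a Kähler metric with a non-trivial polynomial integral.

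**Theorem C.** *On a compact manifold with holonomy G₂ or Spin(7), every twistor form is parallel.*

The case of 4-forms for Spin(7) was announced in the last remark of [S]. We include a proof.

**Corollary D.** *Let $X$ be as in Theorem B, simply connected, and not biholomorphic to a product. For every Kähler metric on $X$:*

1. *every first integral polynomial in the momenta is a polynomial in the energy;*
2. *for every smooth function $V$, each scalar differential operator commuting with $\Delta+V$ is a polynomial in $\Delta+V$.*

This covers K3 surfaces, all irreducible holomorphic symplectic manifolds, and all smooth hypersurfaces of degree at least $n+2$ in $\mathbb{CP}^{n+1}$ for $n\ge2$.

**Corollary E.** *Let $(X,g)$ be compact Kähler with $c_1(X)=0$. If the geodesic flow has $\dim_{\mathbb R}X$ independent polynomial integrals, then $X$ is finitely covered by a complex torus.*

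**Corollary F.** *Let $(M^N,g)$ be a compact, locally irreducible Einstein manifold with $\mathrm{scal}\le0$ and restricted holonomy different from $SO(N)$. Then all twistor forms are parallel. If the restricted holonomy is not G₂ or Spin(7), all Killing tensors are parallel too.*

I have not been able to decide whether Killing tensors of higher rank are parallel for holonomy G₂ and Spin(7).

### Method

A single Weitzenböck formula for a tensor of higher rank involves the full curvature tensor, which has no sign here. We use instead the flatness of a Kähler connection in the $(0,1)$-directions. In these directions an extreme component of the solution satisfies an equation of finite type, and its prolongations contain no curvature terms. So some iterated $(0,1)$-derivative vanishes, and the last non-zero one is a holomorphic tensor. For Killing tensors in complex dimension one no differentiation is needed, and this tensor is Kolokoltsov's holomorphic differential.

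## 2. The holomorphic tensor attached to a solution

**Lemma 1.** *The equations for Killing tensors, conformal Killing tensors and twistor forms are of finite type.*

*Proof.* The symbol of the Killing equation is multiplication by $\xi$ in $\mathbb C[v_1,\dots,v_N]$. The symbol of the conformal Killing equation is multiplication by $\xi$ in $\mathbb C[v_1,\dots,v_N]/(\sum v_i^2)$. Both rings are domains, the second because $N\ge3$.

For twistor forms, suppose that $\xi\neq0$ and $\xi(X)\psi=X\lrcorner\,\alpha+X\wedge\beta$ for all $X$. For null $X$ this gives $\xi(X)\,X\wedge(X\lrcorner\,\psi)=0$. The null cone is irreducible, so $X\wedge(X\lrcorner\,\psi)=0$ for all null $X$. Hence all trace-free symmetric matrices annihilate $\psi$. They generate $\mathfrak{sl}(N,\mathbb C)$, so $\psi=0$. ∎

The next lemma is standard in the theory of overdetermined systems.

**Lemma 2.** *Let $\tau:W\otimes V\to V'$ be a linear map of finite-dimensional complex vector spaces, with $\tau(w\otimes v)\ne0$ whenever $w,v\neq0$. Then for large $k$,*
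$$(S^kW\otimes V)\cap(W^{\otimes(k-1)}\otimes\ker\tau)=0 .$$

*Proof.* The dual of this space is the degree $k$ part of the cokernel $Q$ of the map $\mathbb C[W]\otimes V'^*\to\mathbb C[W]\otimes V^*$ given by the transpose of $\tau$. This map is surjective at each point $w\neq0$. So the finitely generated graded module $Q$ is supported at the origin. By the Nullstellensatz it is finite-dimensional. ∎

Now let $(X,g)$ be Kähler of complex dimension $n$. Write $T=T^{1,0}X$ and $\Omega=T^*$. A representation of $U(n)$ has *charge* $m$ if $e^{i\theta}\mathrm{id}$ acts by $e^{im\theta}$. Thus $T^{\otimes a}\otimes\Omega^{\otimes b}$ has charge $a-b$. Every irreducible representation of charge $m$ is a summand of such a tensor product with $a-b=m$.

Representations of $U(n)$ extend holomorphically to $GL(n,\mathbb C)$. The associated bundles are therefore holomorphic bundles that do not depend on $g$. We call their holomorphic sections *holomorphic tensors*.

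Split the Levi-Civita connection by type as $\nabla=\nabla'+\nabla''$, so that $\nabla''=\bar\partial$. The metric gives a parallel identification $\Lambda^{0,1}\cong T$. With it,
$$\nabla'':\Gamma(E)\to\Gamma(T\otimes E),\qquad \nabla':\Gamma(E)\to\Gamma(\Omega\otimes E).$$
So $\nabla''$ raises the charge by one and $\nabla'$ lowers it by one.

**Proposition 3.** *Let $u\ne0$ solve a natural equation of finite type on a Kähler manifold. Let $u_m$ be its non-zero component of largest charge $m$. Then for some $k\ge0$,*
$$s=(\nabla'')^ku_m$$
*is a non-zero holomorphic tensor of charge $m+k$.*

*Proof.* Let $E_m$ be the charge $m$ part of $E$, and let $\tau$ be the restriction of $\sigma$ to $\Lambda^{0,1}\otimes E_m\cong T\otimes E_m$. It satisfies the hypothesis of Lemma 2. Since $\sigma$ preserves charge, the charge $m+1$ part of the equation is
$$\tau(\nabla''u_m)=0 .$$
The map $\tau$ is parallel. Hence $(\nabla'')^ju_m$ takes values in $T^{\otimes(j-1)}\otimes\ker\tau$ for all $j\ge1$.

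The curvature of a Kähler metric is a form of type $(1,1)$. So $(\nabla'')^2t$ is symmetric in its two new indices, for every tensor $t$. Consequently $(\nabla'')^ju_m$ also takes values in $S^jT\otimes E_m$.

By Lemma 2, $(\nabla'')^ju_m=0$ for large $j$. Let $k$ be the largest integer for which $(\nabla'')^ku_m$ is not identically zero. Then $\bar\partial s=\nabla''s=0$. ∎

Consider the following property of a complex manifold $X$:

> **(V)** Every holomorphic tensor of positive charge on $X$ is zero.

**Proposition 4.** *If $X$ satisfies (V), then for every Kähler metric on $X$, every solution of a natural equation of finite type is parallel.*

*Proof.* Let $u\neq0$ be a solution, with largest charge $m$ and smallest charge $l$. Proposition 3 and (V) give $m+k\le0$.

The conjugate $\bar u$ solves the conjugate equation, which is again natural of finite type. Its largest charge is $-l$, so $-l+k'\le0$ for the corresponding integer $k'\ge0$. Therefore
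$$0\le k'\le l\le m\le-k\le0,$$
and all four numbers vanish. So $u=u_0$, $\nabla''u=0$ and $\nabla''\bar u=0$. The last equation says $\nabla'u=0$. ∎

## 3. Kähler–Einstein metrics and vanishing first Chern class

Let $X$ be compact Kähler with $\mathrm{Ric}=\lambda g$. For a tensor $s$ of charge $m$, Bochner's formula (see [Kb]) reads, in $L^2$ norms,
$$\|\nabla's\|^2-\|\nabla''s\|^2=\lambda m\|s\|^2. \tag{1}$$

### Proof of Theorem A in the Kähler case

If $\lambda<0$, then (1) gives (V), and Proposition 4 applies.

If $\lambda=0$, then (1) shows that every holomorphic tensor is parallel. Let $u\ne0$ be a solution, and take $s=(\nabla'')^ku_m$ from Proposition 3. If $k\ge1$, then $s=\nabla''t$ for a smooth tensor $t$. Since $s$ is parallel,
$$\|s\|^2=\langle t,(\nabla'')^*s\rangle=0,$$
a contradiction. So $k=0$ and $u_m$ is parallel. Then $u-u_m$ is a solution with fewer non-zero components, and we conclude by induction. ∎

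### Arbitrary Kähler metrics when $c_1=0$

Let $(X,g)$ be compact Kähler with $c_1(X)=0$. By Yau's theorem [Y] there is a smooth function $\phi$ such that $g^0_{i\bar j}=g_{i\bar j}+\partial_i\partial_{\bar j}\phi$ is a Ricci-flat Kähler metric. By (1), holomorphic tensors are $g^0$-parallel.

**Lemma 5.** *Let $u\ne0$ solve a natural equation of finite type for $g$. Then its top component $u_m$ is holomorphic, and hence $g^0$-parallel.*

*Proof.* Suppose that $k\ge1$ in Proposition 3. Then $s=\nabla''t$, where $t$ is a smooth section of a holomorphic tensor bundle $E'$. In holomorphic coordinates this reads
$$\partial_{\bar j}t=g_{i\bar j}s^i,$$
where the $s^i$ are local holomorphic sections of $E'$. It follows that
$$\partial_{\bar j}\big(t+s^i\partial_i\phi\big)=g^0_{i\bar j}s^i .$$
The expression in parentheses is globally defined. So the $E'$-valued $(0,1)$-form on the right is $\bar\partial$-exact. It is also $g^0$-parallel, hence orthogonal to all $\bar\partial$-exact forms. Thus $s=0$, a contradiction. ∎

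**Proof of Theorem B(a) and Corollary E.** The universal cover of $(X,g^0)$ is $\mathbb C^q\times X_1\times\dots\times X_r$, where each $X_i$ is compact with holonomy $SU(n_i)$, $n_i\ge2$, or $Sp(n_i)$ [Be]. Each of these groups is transitive on its unit sphere. So the polynomials on the real tangent space that are invariant under the restricted holonomy group form a polynomial algebra $\mathcal P$. Its generators are $2q$ linear forms and the $r$ squared norms $|v_i|^2$. The latter have charge zero.

Let $u\ne0$ be a complex Killing or conformal Killing tensor of rank $d$ for $g$. Its top component is a section of $S^aT\otimes S^b\Omega$, with $a+b=d$ and $a-b=m$. By Lemma 5 it is $g^0$-parallel. Lowering indices with $g^0$ turns it into an element of $\mathcal P$ of degree $d$ and charge $m$.

If $\pi_1(X)$ is finite, then $q=0$ and so $m=0$. The same holds for $\bar u$. Thus $u=u_0$, and both $u$ and $\bar u$ are holomorphic. So $\nabla u=0$, which proves B(a).

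For general $q$, filter the space of Killing tensors of rank $d$ by largest charge. Taking top components embeds the associated graded space in the degree $d$ part of $\mathcal P$. So the polynomial integrals of degree at most $d$ form a space of dimension $O(d^{2q+r})$. Hence at most $2q+r$ polynomial integrals are algebraically independent. This number is less than $\dim_{\mathbb R}X$ unless $r=0$. If $r=0$, then $g^0$ is flat, and Bieberbach's theorem gives Corollary E. ∎

## 4. Proof of Theorem B(b), (c), (d)

By Proposition 4 it suffices to verify (V). The exception is the K3 surfaces in (c), which are covered by (a).

### 4.1 General type

A compact Kähler manifold of general type is projective. We use three known results.

- By [BCHM], $X$ has a canonical model $Z$. This is a normal projective variety with canonical singularities and $K_Z$ ample. The birational map $Z\dashrightarrow X$ is an open immersion on an open set $U\subset Z$ whose complement has codimension at least two.
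- The tangent sheaf of such a variety $Z$ is semistable with respect to $K_Z$. This is due to Enoki; see [Gu, Theorem A].
- A semistable torsion-free sheaf on a normal complex projective variety stays semistable on a general complete intersection curve of sufficiently high degree [Fl].

A general such curve $C$ is smooth and lies in $U$. The bundle $T|_C$ is semistable of slope $\mu<0$. In characteristic zero, duals and tensor products of semistable bundles on a curve are semistable. So $(T^{\otimes a}\otimes\Omega^{\otimes b})|_C$ is semistable of slope $(a-b)\mu$, and it has no sections if $a>b$. These curves cover a dense subset of $U$, which proves (V). ∎

### 4.2 Simply connected surfaces

We use the classification of surfaces and Kodaira's description of elliptic fibrations [BHPV, Chapters V and VI]. A simply connected non-rational Kähler surface has Kodaira dimension $\kappa\ge0$. The case $\kappa=2$ was just treated.

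For projective surfaces, results closely related to the next lemma are in [HP, Seo].

**Lemma 6.** *A simply connected compact Kähler surface with $\kappa\in\{0,1\}$ has $H^0(S^m\Omega)=0$ for all $m>0$.*

*Proof.* Holomorphic symmetric differentials pull back to holomorphic ones under meromorphic maps from smooth surfaces. So we may assume that $X$ is minimal. If $\kappa=0$, then $X$ is a K3 surface. The claim then follows from (1), because $S^m\mathbb C^2$ has no $SU(2)$-invariants.

If $\kappa=1$, there is a relatively minimal elliptic fibration $f:X\to\mathbb P^1$. Since $\pi_1(X)=1$, it has at most two multiple fibres, and the Euler number of $X$ is positive.

Let $0\neq s\in H^0(S^m\Omega)$. Near a smooth fibre, use a base coordinate $t$ and a flat fibre coordinate $z$ to write
$$s=\sum_{i\le r}a_i\,dt^{m-i}dz^i,\qquad a_r\not\equiv0 .$$
The integer $r$ does not depend on these choices. The coefficient $a_r$ is invariant under the period translations $z\mapsto z+\lambda(t)$, so it depends only on $t$.

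*Case $r=0$.* Then $s=f^*\theta$ for an $m$-differential $\theta$ that is holomorphic away from the critical values. By Kodaira's list, a fibre of multiplicity $\nu\ge1$ has a component of multiplicity exactly $\nu$. Restrict $s$ to a transverse disc, on which $t=\tau^\nu$. This gives $\operatorname{ord}\theta\ge-m(1-1/\nu)$. Hence $\deg\theta>-2m$, which is impossible on $\mathbb P^1$.

*Case $r>0$.* Near a general fibre, the form $dz+\frac{a_{r-1}}{ra_r}dt$ is holomorphic and invariant under period translations. Its kernel is a holomorphic foliation transverse to the fibres. So all smooth fibres are isomorphic to one elliptic curve $C$.

Near a singular fibre, $X$ is then bimeromorphic to $(\mathbb D\times C)/\mathbb Z_\nu$. Here $\mathbb D$ is a disc with coordinate $\tau$, and $t=\tau^\nu$. With $\zeta=e^{2\pi i/\nu}$, the generator acts in one of two ways:

1. $(\tau,z)\mapsto(\zeta\tau,z+c)$, which gives a multiple smooth fibre;
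2. $(\tau,z)\mapsto(\zeta\tau,\zeta^{e}z)$, with $\nu\in\{2,3,4,6\}$ and $e\in\{1,\nu-1\}$.

Type 2 does occur, because the Euler number is positive.

Normalize $dz$ on the fibres to be a fixed holomorphic form on $C$. This determines it up to a twelfth root of unity. So $\theta=(a_r\,dt^{m-r})^{12}$ is well defined and holomorphic away from the critical values.

The pull-back of $s$ to $\mathbb D\times C$ is holomorphic, and its coefficients depend only on $\tau$. In particular $\theta$ is meromorphic, with $\operatorname{ord}\theta\ge-12(m-r)$ at each critical value.

At a fibre of type 2, put $\beta=e/\nu\in(0,1)$. The map $(t,y)\mapsto[t^{1/\nu},t^\beta y]$ into the quotient is well defined and holomorphic. So $s$ pulls back to a holomorphic symmetric differential in $(t,y)$. Since
$$dz=\beta t^{\beta-1}y\,dt+t^\beta dy,$$
its coefficient of $y^r dt^m$ is $\beta^rt^{(\beta-1)r}a_r$. Hence $\operatorname{ord}\theta\ge12(1-\beta)r>0$ there.

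Adding up the orders gives $\deg\theta>-24(m-r)$. But $\theta$ is a differential of order $12(m-r)$ on $\mathbb P^1$, so its degree is $-24(m-r)$. This is a contradiction. ∎

Now let $X$ be as in Lemma 6. The irreducible tensor bundles of positive charge on a surface are $S^m\Omega\otimes K_X^{-j}$ with $2j>m\ge0$. Suppose one of them has a section $s\ne0$. Choose $0\ne\eta\in H^0(K_X^{\,l})$ with $l>0$.

Then $s^l\eta^j$ is a non-zero section of $S^{ml}\Omega$. So $m=0$, and $s^l\eta^j$ is a non-zero constant. Thus $\eta$ has no zeros, $c_1(X)=0$, and $X$ is a K3 surface. In all other cases (V) holds. This proves B(c). ∎

### 4.3 Blow-ups

Let $n=\dim_{\mathbb C}Y\ge2$. Let $V_\lambda$ be the irreducible representation of $GL(n,\mathbb C)$ with highest weight $\lambda_1\ge\dots\ge\lambda_n$, where $T$ is the standard representation. Suppose its charge $\sum\lambda_i$ is positive, and put $\ell=\sum|\lambda_i|$.

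By Hartogs' theorem, a holomorphic section of $V_\lambda$ on the blow-up $X$ defines a holomorphic section $s$ of $V_\lambda$ on $Y$.

**Lemma 7.** *If $s\neq0$, then $s$ vanishes to order $\mu\ge\ell/(2n^2)$ at each blown-up point.*

*Proof.* Take coordinates centred at the point. Let $s_\mu:\mathbb C^n\to V_\lambda$ be the leading Taylor term of $s$. Let $F_j\subset V_\lambda$ be the sum of the weight spaces whose weights $w$ satisfy $w_2+\dots+w_n\le j$.

Along the line $te_1$, the frame $(e_1,te_2,\dots,te_n)$ extends across $t=0$ as a frame of the blow-up. In this frame, the weight $w$ component of $s$ is multiplied by $t^{-(w_2+\dots+w_n)}$. It must remain bounded, so $s_\mu(e_1)\in F_\mu$. The same holds after any linear change of coordinates:
$$A^{-1}s_\mu(Ae_1)\in F_\mu\qquad\text{for all }A\in GL(n,\mathbb C).\tag{2}$$

For $y\in\operatorname{span}(e_2,\dots,e_n)$, put $N_y=y\otimes e_1^*$. It maps $F_j$ into $F_{j+1}$. By (2),
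$$s_\mu(e_1+y)=\exp(N_y)\,h(y),$$
where $h$ is a polynomial with values in $F_\mu$. The terms of degree $j$ in $y$ on the right lie in $F_{\mu+j}$. The left side has degree at most $\mu$. So by homogeneity all values of $s_\mu$ lie in $F_{2\mu}$.

This too holds in all linear coordinates. So the values of $s_\mu$ lie in the invariant subspace $\bigcap_AAF_{2\mu}$. Irreducibility gives $F_{2\mu}=V_\lambda$, that is,
$$2\mu\ge J:=\lambda_1+\dots+\lambda_{n-1}.$$

If $\lambda_n<0$, positivity of the charge gives $|\lambda_n|\le J$. If $\lambda_n\ge0$, this inequality is clear. It follows that $\lambda_1\le J+(n-2)|\lambda_n|\le(n-1)J$. Hence $\ell\le n^2J\le2n^2\mu$. ∎

We finish with Siegel's Schwarz lemma argument. Choose finitely many charts of $Y$ onto the ball $B_4\subset\mathbb C^n$ such that the unit balls $B_1$ cover $Y$. Let $C>1$ bound the Jacobian matrices of all transition maps between the balls $B_3$.

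Use a $U(n)$-invariant norm on $V_\lambda$. Every weight satisfies $\sum|w_i|\le\ell$. So by the singular value decomposition, the transition maps of the bundle $V_\lambda$ have norm at most $C^\ell$.

Let $S_\rho$ be the supremum of $|s|$ over the balls $B_\rho$ in all charts. Then $S_3\le C^\ell S_1$.

Fix $\varepsilon<C^{-2n^2}$, which does not depend on $\lambda$. Suppose that every point of each $B_1$ lies within coordinate distance $\varepsilon$ of a blown-up point. Apply the Schwarz lemma on the unit balls around these points. By Lemma 7,
$$S_1\le\varepsilon^{\ell/(2n^2)}S_3\le\big(C\varepsilon^{1/(2n^2)}\big)^\ell S_1 .$$
Thus $s=0$. This proves (V) and completes the proof of Theorem B. ∎

## 5. Theorem A for quaternion-Kähler manifolds

Write $T^*_{\mathbb C}M=H\otimes W$, where $H$ and $W$ are the standard representations of $Sp(1)$ and $Sp(n)$. The curvature tensor is a multiple of that of $\mathbb{HP}^n$ plus a section of $S^4W$ [Sa]. This has two consequences:

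- The tensor $R$ is pointwise $Sp(1)$-invariant.
- For a local quaternionic basis $I_1,I_2,I_3$ we have $\frac12\sum_iR_{e_i,I_ae_i}=-cI_a$, where $c$ is a positive multiple of $\mathrm{scal}$. Here $R_{X,Y}=\nabla^2_{X,Y}-\nabla^2_{Y,X}$.

Say that a representation has *level* $j$ if it has the form $S^jH\otimes V$ with $V$ a representation of $Sp(n)$. On level $j$ we have $\nabla=\nabla^++\nabla^-$, with values in levels $j\pm1$.

Let $u\neq0$ be a solution, and let $u_m\in\Gamma(S^mH\otimes V)$ be its non-zero component of largest level. Then $\sigma(\nabla^+u_m)=0$. By Schur's lemma, $\sigma$ has the form $\mathrm{id}\otimes\tau$ on $S^{m+1}H\otimes W\otimes V$. Since
$$\sigma\big((h\otimes w)\otimes(h^m\otimes v)\big)=h^{m+1}\otimes\tau(w\otimes v),$$
the map $\tau$ satisfies the hypothesis of Lemma 2.

Let $t$ have level $j$. The part of $(\nabla^+)^2t$ that is skew in $W\otimes W$ is a multiple of the level $j+2$ component of $Rt$. This component vanishes, because $R$ is $Sp(1)$-invariant and so $Rt$ has level $j$. As in Proposition 3, we obtain a section $s=(\nabla^+)^ku_m\ne0$ with $\nabla^+s=0$. Its level is $j=m+k$.

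We now use the Weitzenböck construction of [S, §3] for the ideal $\mathfrak{sp}(1)$. Let $\rho$ denote its action. The Casimir operator $\sum\rho(I_a)^2$ equals $-j(j+2)$ on level $j$. So the parallel endomorphism $B=\sum I_a\otimes\rho(I_a)$ acts by $-j$ on $\nabla^+s$ and by $j+2$ on $\nabla^-s$. Integrating by parts gives
$$(j+2)\|\nabla^-s\|^2-j\|\nabla^+s\|^2=\langle B\nabla s,\nabla s\rangle=\tfrac12\sum_{a,i}\langle\rho(I_a)R_{e_i,I_ae_i}s,s\rangle=c\,j(j+2)\|s\|^2 .$$
Since $\nabla^+s=0$ and $c<0$, we get $j=0$. Hence $m=k=0$ and $\nabla u=\nabla^+u=0$. ∎

## 6. Proof of Theorem C

By [S, Theorems 1.1 and 1.2] and Hodge duality, it remains to treat 3-forms for both groups and 4-forms for Spin(7).

### 6.1 Linear algebra

We use the standard decompositions of forms [Br], with subscripts denoting dimensions. Let
$$\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.$$
Put $\Phi=*\varphi$ for G₂, and $\Phi=e^0\wedge\varphi+*_7\varphi$ for Spin(7). In both cases $\Lambda^2=\Lambda^2_7\oplus\mathfrak g$, where $\mathfrak g$ is the holonomy algebra. For Spin(7), the self-dual 4-forms are $\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27}$ and the anti-self-dual ones are $\Lambda^4_{35}$.

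For a 2-form $\beta$ and a bilinear form $A$, define
$$(P\beta)(X,Y)=\langle X\wedge Y\wedge\beta,\Phi\rangle,\qquad\iota A=\sum A_{ij}\,e_i\wedge(e_j\lrcorner\,\Phi).$$
We regard 2-forms as skew bilinear forms, and form the adjoint $\iota^*$ using the norm $\sum A_{ij}^2$. The eigenvalues are as follows.

| | $P$ on $\Lambda^2_7$ | $P$ on $\mathfrak g$ | $\iota^*\iota$ on $\mathbb Rg$ | $\iota^*\iota$ on $S^2_0$ | $\iota^*\iota$ on $\Lambda^2_7$ | $\iota^*\iota$ on $\mathfrak g$ |
|---|---|---|---|---|---|---|
| G₂ | 2 | −1 | 16 | 2 | 6 | 0 |
| Spin(7) | 3 | −1 | 28 | 4 | 16 | 0 |

The values for $P$ are standard. The others come from three computations, listed for G₂ and Spin(7) in that order.

- We have $\iota g=4\Phi$, with $|\Phi|^2=7$ or $14$.
- The squared norm of $\iota(e_1\otimes e_1-e_2\otimes e_2)$ is the number of monomials of $\Phi$ containing exactly one of the indices 1, 2. This is $4$ or $8$.
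- We have $\operatorname{tr}\iota^*\iota=4(N-3)|\Phi|^2=112$ or $280$.

Let $\psi$ be a twistor 3-form. Then
$$\nabla_X\psi=X\lrcorner\,\alpha+X\wedge\beta,$$
where $\alpha$ is an exact 4-form and $\beta$ is a coexact 2-form. Define a 1-form $\xi$ by $\xi(Y)=\langle\psi,Y\lrcorner\,\Phi\rangle$, and put $A(X,Y)=(\nabla_X\xi)(Y)$. Then
$$A=\iota^*\alpha-P\beta,\qquad\iota A=d(\xi\lrcorner\,\Phi).\tag{3}$$
The skew part of $A$ is $\frac12d\xi$.

### 6.2 Spin(7), degree three

By (3), the form
$$\iota A-4\alpha=24\alpha_1+(12\alpha_7-3\iota\beta_7)-4\alpha_{27}$$
is exact and self-dual, hence zero. So $\alpha_1=\alpha_{27}=0$ and $\alpha_7=\frac14\iota\beta_7$. The skew part of (3) now gives
$$\tfrac12d\xi=4\beta_7-3\beta_7+\beta_{21}=\beta .$$
Thus $\beta$ is both exact and coexact, so $\beta=0$. Then $\alpha$ is exact and anti-self-dual, so $\alpha=0$. Hence $\nabla\psi=0$.

### 6.3 G₂, degree three

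By (3), the form
$$\gamma=\iota A-2\alpha=14\alpha_1+(4\alpha_7-2\iota\beta_7)$$
is exact. Write $\gamma=f\,\Phi+w\wedge\varphi$, with a function $f$ and a 1-form $w$. Then $df\wedge\Phi+dw\wedge\varphi=0$. The 14-dimensional component of this equation gives $(dw)_{14}=0$. By Stokes' theorem,
$$0=\int dw\wedge dw\wedge\varphi=2\|(dw)_7\|^2-\|(dw)_{14}\|^2 .$$
So $dw=0$, and then $df=0$. An exact form is $L^2$-orthogonal to $\Phi$, so $f=0$ and $\alpha_1=0$.

Since $P=2$ on $\Lambda^2_7$, we have
$$\iota^*(w\wedge\varphi)(X,Y)=-\langle Y\wedge w\wedge(X\lrcorner\,\varphi),\Phi\rangle=-2\varphi(w,X,Y).$$
Applying $\iota^*$ to $w\wedge\varphi=4\alpha_7-2\iota\beta_7$ therefore gives $\iota^*\alpha_7=3\beta_7-\frac12w\lrcorner\,\varphi$. The skew part of (3) becomes
$$\tfrac12d\xi=\beta-\tfrac12\,w\lrcorner\,\varphi .\tag{4}$$

The right side is coclosed, because $*(w\lrcorner\,\varphi)=w\wedge\Phi$ and $dw=0$. So $d\xi=0$. Also $\operatorname{tr}A=4\langle\alpha,\Phi\rangle=0$. Thus $\xi$ is a harmonic 1-form on a compact Ricci-flat manifold, and so $A=0$.

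Put $a=-w/2$. From $\gamma=-2\alpha$ and (4) we get $\alpha=a\wedge\varphi$ and $\beta=-a\lrcorner\,\varphi$. Therefore
$$\nabla_X\psi=L(X\otimes a+a\otimes X),\qquad L(h)=\tfrac12(\operatorname{tr}h)\varphi-\sum h_{ij}\,e_i\wedge(e_j\lrcorner\,\varphi).$$
The map $L$ is injective on $S^2_0$, because the stabilizer of $\varphi$ in $\mathfrak{gl}(7,\mathbb R)$ is $\mathfrak g_2$.

Since $da=0$, the endomorphism $S=\nabla a$ is symmetric. The curvature vanishes on $\Lambda^2_7$. So for every $\omega\in\Lambda^2_7$,
$$0=\sum\omega_{ij}\nabla^2_{e_i,e_j}\psi=L(S\omega-\omega S).$$
The commutator is symmetric and trace-free, hence zero. Thus $S$ commutes with all the cross product maps $v\mapsto x\times v$. These act irreducibly on $\mathbb R^7$, so $S=\mu\,\mathrm{id}$ for a function $\mu$.

Bochner's formula $\|\nabla a\|^2=\|d^*a\|^2$ now reads $7\|\mu\|^2=49\|\mu\|^2$. So $a$ is parallel. As G₂ fixes no non-zero vector, $a=0$ and $\nabla\psi=0$.

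### 6.4 Spin(7), degree four

The self-dual and anti-self-dual parts of a twistor 4-form are twistor forms. The self-dual part is parallel by [S, §4.3]. So let $\psi$ be a twistor form in $\Lambda^4_{35}$.

The twistor equation says that $\nabla\psi$ has only two components, $T_1\psi$ and $T_2\psi$, in the summands of dimensions 8 and 48. Write $\Delta=\nabla^*\nabla+q(R)$. By [S, Proposition 2.2] we have $q(R)\psi=\frac45\Delta\psi$. Equivalently,
$$q(R)\psi=4\nabla^*\nabla\psi=4(T_1^*T_1+T_2^*T_2)\psi .$$
The Weitzenböck formula on $\Lambda^4_{35}$ in [S, §3.2] gives
$$q(R)\psi=6\,T_1^*T_1\psi+\tfrac52\,T_2^*T_2\psi .$$
Hence $T_2^*T_2\psi=\frac43T_1^*T_1\psi$, and
$$\Delta\psi=5\nabla^*\nabla\psi=\tfrac{35}3T_1^*T_1\psi .$$

Write $\psi=\iota h$ with $h$ a section of $S^2_0$. Under this parallel identification, $\Delta$ becomes the Lichnerowicz Laplacian.

Let $\delta$ be the divergence on $S^2_0$ and $\delta_0^*$ its adjoint, the trace-free symmetrized derivative. The contraction $\pi:TM\otimes S^2_0\to TM$ satisfies $\pi\pi^*=\frac{35}8\mathrm{id}$, as one sees by taking traces. So $T_1^*T_1=\frac8{35}\delta_0^*\delta$. With $\eta=\delta h$ we obtain
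$$\Delta h=\tfrac83\,\delta_0^*\eta .$$

On a Ricci-flat 8-manifold we have $\delta\Delta=\Delta\delta$, and $\delta\delta_0^*=\frac12d^*d+\frac78dd^*$ on 1-forms. Applying $\delta$ gives
$$\tfrac13d^*d\eta+\tfrac43dd^*\eta=0 .$$
So $\eta$ is harmonic, hence parallel. Then $5\nabla^*\nabla h=\Delta h=0$, and $\psi$ is parallel. This proves Theorem C. ∎

## 7. Proofs of Corollaries D and F

**Corollary D.** By de Rham's theorem for Kähler manifolds, the metric is irreducible. It is not symmetric, since by Theorem B it has no non-parallel Killing fields. By the Berger–Simons theorem its holonomy group is therefore transitive on the unit sphere. So every parallel symmetric tensor is a constant multiple of a power of $g$. The homogeneous components of a polynomial integral are Killing tensors, so Theorem B gives the first claim.

If $D$ commutes with $\Delta+V$, its principal symbol is a first integral of the geodesic flow. Subtracting a constant multiple of a power of $\Delta+V$ therefore lowers the order of $D$. The second claim follows by induction. ∎

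**Corollary F.** Suppose first that $M$ is locally symmetric. Then it is of non-compact type, and its curvature operator is non-positive. So $q(R)\le0$ on forms. By [S, Proposition 2.2], a twistor $p$-form satisfies
$$\langle q(R)\psi,\psi\rangle=\tfrac p{p+1}\|d\psi\|^2+\tfrac{N-p}{N-p+1}\|d^*\psi\|^2,$$
so it is parallel. Conformal Killing tensors are parallel by [DS, HMS]. The trace-free part of a Killing tensor is conformal Killing. Subtracting it and dividing by $g$ gives a Killing tensor of lower rank. So Killing tensors are parallel by induction.

Otherwise we use Berger's list [Be].

- For restricted holonomy $U(n)$, a cover of degree at most two is Kähler–Einstein.
- For $Sp(1)Sp(n)$, the manifold is quaternion-Kähler with $\mathrm{scal}<0$.
- For $SU(n)$, $Sp(n)$, G₂ and Spin(7), the metric is Ricci-flat, and the universal cover is compact by the Cheeger–Gromoll theorem.

In each case Theorem A or Theorem C applies to a compact cover of $M$. ∎
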